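\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Gd}{\mathbb G_n^d}
\newcommand{\G}{\mathbb G}
\newcommand{\UT}{{\sf UT}_H(\delta)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Upper tails in sparse random regular graphs]{Upper tail large deviations in sparse random regular graphs: arbitrary subgraphs and the critical window}
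\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gd$ be a uniformly random $d$-regular graph on $n$ vertices, with $p:=d/n\to0$ and $L:=\log(1/p)$. For every fixed graph $H$ that has a component with more than one cycle, we find the speed and the rate function of the upper tail of the number of copies of $H$. The speed is $n^2p^{2+\gamma}L^{1-\beta}(\log L)^\beta$, for explicit $\gamma>0$ and $\beta\in[0,1)$, and the rate function is the value of a minimization in at most four variables. The result holds whenever $np^{1+\gamma}\gg(L/\log L)^\beta$, a condition that cannot be dropped in general. In this range it removes the regularity assumption from a theorem of Basak and Karmakar, and it closes the logarithmic gap left by Gunby.

For connected $\Delta$-regular $H$ we also settle the critical window $np^{\Delta/2}\asymp(\log n)^{1/(v_H-2)}$, in $\Gd$ and in the Erd\H{o}s--R\'enyi graph. There the rate function is an infimal convolution of the Poisson and localized rate functions. For such $H$ the upper tail is thus known for all $p\ll1$ above the appearance threshold.
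\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
The upper tail problem asks how unlikely it is that a random graph has a constant factor more copies of a fixed graph $H$ than expected. We study it for $\Gd$, the uniformly random $d$-regular graph on $[n]$, where $nd$ is even. Write $p:=d/n$ and $L:=\log(1/p)$. Let $N(H,G)$ be the number of labelled copies of $H$ in $G$, and for fixed $\delta>0$ put
\[
\mu:=n^{v_H}p^{e_H},\qquad \UT:=\{N(H,\Gd)\ge(1+\delta)\mu\}.
\]
Basak and Karmakar \cite[Theorems 1.1 and 1.2]{BK} proved that, for $H$ connected and $\Delta$-regular with $\Delta\ge2$, and for $p\ll1$,
\begin{equation}\label{eq:BK}
-\log\P(\UT)\sim\begin{cases}
\Psi_H(\delta)\,n^2p^\Delta L&\text{if }(np^{\Delta/2})^{v_H-2}\gg\log n,\\
I(\delta)\,\mu/\Aut(H)&\text{if }1\ll(np^{\Delta/2})^{v_H-2}\ll\log n.
\end{cases}
\end{equation}
Here $\Aut(H)$ is the number of automorphisms of $H$, $I(x):=(1+x)\log(1+x)-x$, and
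\[
\Psi_H(x):=\tfrac12\big(\lfloor x\rfloor+\{x\}^{2/v_H}\big)\ \text{ if }\Delta=2,\qquad \Psi_H(x):=\tfrac12x^{2/v_H}\ \text{ if }\Delta\ge3 .
\]
This leaves out irregular graphs, and it leaves out the window between the two ranges in \eqref{eq:BK}. We address both.

Our first result needs some definitions. Subgraphs of $H$ are identified with their edge sets, so they have no isolated vertices. Let $\tau_J$ be the fractional vertex cover number of $J$. Following Gunby \cite{Gunby}, set
\[
\gamma:=\max_{\emptyset\ne J\subseteq H}\frac{e_J-v_J}{\tau_J},
\]
and call a nonempty $J\subseteq H$ \emph{contributing} if it attains this maximum and has minimum degree at least two. We have $\gamma>0$ exactly when some component of $H$ has more than one cycle. For $c:V(J)\to[0,1]$ define the \emph{deficit} of an edge $uu'$ as $\theta_c(uu'):=(1-c_u-c_{u'})_+$, and let
\[
\sigma_J(c):=\sum_{u\in V(J)}c_u+\sum_{e\in E(J)}\theta_c(e).
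\]
The minimum of $\sigma_J$ is $\tau_J$, but a minimizer need not be a vertex cover.

\begin{definition}
Assume $\gamma>0$. A \emph{pattern} is a pair $(J,c)$ with $J$ contributing, $c:V(J)\to\{0,\frac12,1\}$ and $\sigma_J(c)=\tau_J$. For a pattern, let $k_\theta$ be the number of edges of deficit $\theta$, and put
\[
k_*:=k_{1/\gamma},\qquad a:=|c^{-1}(1)|,\qquad b:=\tfrac12\big(|c^{-1}(\tfrac12)|-k_{1/2}\big).
\]
Let $\beta$ be the maximum of $k_*/\tau_J$ over all patterns, and call the patterns that attain it \emph{leading}. Let $\D\subseteq\{\frac12,1\}$ be the set of positive deficits that occur in some pattern.
\end{definition}

Thus $\beta=0$ unless $\gamma\in\{1,2\}$. Lemma \ref{lem:pattern} shows that $\beta<1$, and that $\gamma\theta\le1$ for $\theta\in\D$. Put $\omega_\theta:=1-\gamma\theta$ if $\gamma\theta<1$, and $\omega_\theta:=1-\beta\theta$ if $\gamma\theta=1$. For nonnegative $z$, $w$ and $y=(y_\theta)_{\theta\in\D}$ define
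\[
P_H(z,w,y):=\sum_{(J,c)\text{ leading}}z^a(2w)^b\prod_{\theta\in\D}(2\theta y_\theta)^{k_\theta},\qquad
\cost(z,w,y):=z+w+\sum_{\theta\in\D}\omega_\theta y_\theta ,
\]
with $0^0=1$, and set
\[
\varrho_H(\delta):=\min\{\cost(z,w,y):P_H(z,w,y)\ge\delta\}.
\]

\begin{theorem}[Localized regime, arbitrary graphs]\label{thm:general}
Let $H$ be any graph with $\gamma>0$. Assume that $p\ll1$ and $np^{1+\gamma}\gg(L/\log L)^\beta$. For every $\delta>0$,
\[
\lim_{n\to\infty}\frac{-\log\P(\UT)}{n^2p^{2+\gamma}L^{1-\beta}(\log L)^\beta}=\varrho_H(\delta).
\]
\end{theorem}

The variables count the edges of a planted graph. It consists of a hub joined to a set of about $d$ vertices ($z$), a clique ($w$), a sparse random graph between the clique and that set ($y_{1/2}$), and a sparse random graph inside that set ($y_1$). The hypothesis on $p$ says that the size of the hub tends to infinity. Remark \ref{rem:sharp} shows that the conclusion can fail when this size stays bounded.

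\begin{remark}[Examples]\label{rem:examples}
(i) Let $H$ be connected and $\Delta$-regular with $\Delta\ge3$. Then $\gamma=\Delta-2$, only $H$ is contributing, and $\D=\emptyset$. We have $P_H=(2w)^{v_H/2}$, plus $2z^{v_H/2}$ if $H$ is bipartite. Hence $\varrho_H=\Psi_H$, in agreement with \eqref{eq:BK}.

(ii) Let $T_{i,j}$ consist of two vertices joined by $i$ paths of length two and $j$ paths of length three, all internally disjoint. For $H=T_{4,j}$ with $j\ge1$ one finds $\gamma=1$, $\beta=j/(j+2)$ and $P_H=z^2(2y_1)^j$. Therefore
\[
-\log\P(\UT)\sim\Big(\frac{(j+2)^2\delta}{4j^j}\Big)^{\frac1{j+2}}n^2p^3L^{\frac2{j+2}}(\log L)^{\frac j{j+2}}.
\]
So infinitely many different logarithmic corrections occur.

(iii) For $H=T_{3,2}$ one finds $\gamma=\frac34$, $\beta=0$ and $P_H=4z^2(z+w+y_{1/2}+y_1)^2$, which gives $\varrho_H(\delta)=(9\delta/64)^{1/4}$. A hub and a clique alone give the larger constant $(\delta/4)^{1/4}$. The sparse parts can thus change the rate function without changing the speed.
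\end{remark}

We turn to the window missing from \eqref{eq:BK}. Let $\bar\mu:=\mu/\Aut(H)$, and let $X_{\rm cl}$ be the number of unlabelled copies of $H$ that share a vertex with another copy.

\begin{theorem}[Critical window]\label{thm:window}
Let $H$ be connected and $\Delta$-regular with $\Delta\ge2$. Assume that $(np^{\Delta/2})^{v_H-2}/\log n\to\alpha\in(0,\infty)$. Fix $\delta>0$ and put
\[
f(x):=I\big((\delta-x)_+\big)+\frac{2\Aut(H)}{\Delta\alpha}\Psi_H(x),\qquad x\ge0.
\]
Then
\[
\lim_{n\to\infty}\frac{-\log\P(\UT)}{\bar\mu}=\min_{0\le x\le\delta}f(x).
\]
Moreover, for every $\chi>0$ there is $c_\chi>0$ such that, for all large $n$,
\[
\P\big(\operatorname{dist}(X_{\rm cl}/\bar\mu,\operatorname{argmin}f)\ge\chi\ \big|\ \UT\big)\le e^{-c_\chi\bar\mu}.
\]
Both statements also hold for the Erd\H{o}s--R\'enyi graph $\G(n,p)$, with $\Psi_H(x)=\frac12x^{2/v_H}$ for all $\Delta\ge2$.
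\end{theorem}

This confirms the mixed behavior predicted in \cite[Remark 3.1]{BK}. Since $\Psi_H'(0+)=\infty$, the only minimizer is $0$ for $\alpha$ below a critical value, and at that value a minimizer appears at a positive distance from $0$. Since $I'(0)=0$, the point $\delta$ is never a minimizer, so isolated copies always supply part of the excess.

\begin{corollary}[The whole sparse range]\label{cor:whole}
Let $H$ be connected and $\Delta$-regular with $\Delta\ge2$. If $np^{\Delta/2}\gg1$ and $p\ll1$, then
\[
-\log\P(\UT)\sim\min_{0\le x\le\delta}\big\{\bar\mu\,I(\delta-x)+\Psi_H(x)\,n^2p^\Delta L\big\}.
\]
\end{corollary}

\begin{proof}
Pass to a subsequence on which $(np^{\Delta/2})^{v_H-2}/\log n\to\alpha\in[0,\infty]$. If $\alpha=0$, then $\bar\mu\ll n^2p^\Delta L$ and the minimum is asymptotic to $\bar\mu I(\delta)$. If $\alpha=\infty$, then $\bar\mu\gg n^2p^\Delta L$ and it is asymptotic to $\Psi_H(\delta)n^2p^\Delta L$. These two cases are \eqref{eq:BK}, and the remaining one is Theorem \ref{thm:window}.
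\end{proof}

\begin{remark}[What is not covered]
In a $d$-regular graph with $d\gg1$, attaching a leaf to $H$ multiplies $N(H,\cdot)$ by $(1+o(1))d$. So trees have no upper tail, and a connected graph with exactly one cycle reduces to that cycle. Theorem \ref{thm:general} and Corollary \ref{cor:whole} therefore apply to every other connected graph. For graphs whose $2$-core is irregular or disconnected we do not treat the range $np^{1+\gamma}\lesssim(L/\log L)^\beta$. We also do not treat disconnected graphs with $\gamma=0$, for which see \cite{Gunby}.
\end{remark}

\subsection{Background and related results}
For $\G(n,p)$, Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the logarithmic upper tail probability up to a factor $O(L)$. The mean-field variational problem was solved for general $H$ in \cite{BGLZ}. Harel, Mousset and Samotij \cite{HMS} and Basak and Basu \cite{BB} obtained sharp results for connected regular graphs on both sides of the critical window. Irregular graphs are treated for $np^{\Delta}\gg1$, with $\Delta$ the maximum degree, in \cite{BK25}, and somewhat below that range in \cite{CHMS}. Stars are understood at all sparse densities \cite{AS}. For very sparse $\G(n,p)$ and general $H$, even the speed is unknown \cite{SW}.

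For $\Gd$, Bhattacharya and Dembo \cite{BD} handled graphs with a regular $2$-core when $p$ decays slowly, and \cite{BK} extended the range to that of \eqref{eq:BK}. The closest predecessor of Theorem \ref{thm:general} is the work of Gunby \cite{Gunby}. For $\gamma>0$ and $(n^{-1}\log n)^{1/(2e_H-2-\gamma)}\ll p\ll1$ he proved that
\[
n^2p^{2+\gamma}\lesssim-\log\P(\UT)\le(\rho+o(1))\,n^2p^{2+\gamma}L .
\]
His constant $\rho$ comes from planting a hub and a clique. He showed that the upper bound is sharp when no contributing subgraph has a \emph{bad edge}, meaning an edge of weight one in every maximum fractional matching. In that case $\D=\emptyset$ and $\rho=\varrho_H(\delta)$. He also solved one graph with a bad edge, namely $K_{2,4}$ with an edge added to its larger side. For it the answer is $\frac12(18\delta)^{1/3}n^2p^3L^{2/3}(\log L)^{1/3}$. Our formula returns this value, with $P_H=2z^2y_1$ and $\beta=\frac13$.

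Theorem \ref{thm:general} thus removes the condition on bad edges, and it enlarges the range of $p$ for every $H$. For $K_{2,3}$, for instance, the range goes from $p\gg(n^{-1}\log n)^{2/19}$ to $p\gg n^{-2/3}$.

\subsection{Notational conventions}
We write $a_n\ll b_n$, $a_n\lesssim b_n$ and $a_n\sim b_n$ when $a_n/b_n$ tends to zero, is bounded, and tends to one, respectively. We write $a_n\asymp b_n$ when $a_n\lesssim b_n\lesssim a_n$. Implied constants may depend on $H$ and on parameters declared fixed, and $n$ is always large. A graph $F$ on $[n]$ has $e(F)$ edges and $v(F)$ non-isolated vertices. A labelled copy of $J$ is an injective homomorphism $\phi$ defined on $V(J)$. For a symmetric matrix $W$ we put $\hom(J,W):=\sum_\phi\prod_{uu'\in E(J)}W(\phi u,\phi u')$, the sum being over all maps $\phi:V(J)\to[n]$. We write $r^{\underline t}:=r(r-1)\cdots(r-t+1)$, and abbreviate $\Gd$ to $\G$.

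\subsection{Outlines of the proofs}
Both theorems use one counting lemma, Lemma \ref{lem:balanced}. It says that, for most copies of $J$ in a graph with many copies, the logarithms of the degrees almost minimize $\sigma_J$ after rescaling.

\subsubsection{Critical window}
The union $F$ of the non-isolated copies costs about $e(F)-\Delta v(F)/2$ factors of $p$. We prove a sharp lower bound on this quantity in terms of $N(H,F)$. It uses a counting device of Basak and Basu \cite[Lemma 4.4]{BB} and, for cycles, the spectral bound of \cite{BD}. The isolated copies are handled by factorial moments and tilting, as in the Poisson regime of \cite{HMS}.

\subsubsection{Localized regime}
The lower bound extends Gunby's constructions. The idea of raising the density of a block to an intermediate value comes from his treatment of $K_{2,4}$ plus an edge.

For the upper bound, the moment argument of \cite{JOR,HMS} produces a small subgraph that carries the excess copies. We give each vertex of this subgraph a level determined by its degree, and each edge a price that is affine in the levels of its ends. A union bound limits the total price. As in \cite{BB,CHMS}, it must allow for the entropy of the vertices of low degree. We then round the levels to $\{0,\frac12,1\}$ with a random threshold, a standard device for half-integral linear programs. Rounding preserves the expected price, and it turns almost every copy into a pattern.

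\subsection*{Organization of the rest of the paper}
Section \ref{sec:tools} collects the tools. Section \ref{sec:window} proves Theorem \ref{thm:window}. Sections \ref{sec:lower} and \ref{sec:upper} prove the lower and the upper bound on the probability in Theorem \ref{thm:general}.

\section{Edge probabilities and counting estimates}\label{sec:tools}

\subsection{Conditional edge probabilities}
The only input on the law of $\Gd$ is the following weak form of a theorem of Gao.

\begin{theorem}[{\cite[Theorem 2]{Gao}}]\label{thm:gao}
Let $d\ll n$, and let $F$ be a graph on $[n]$ with maximum degree at most $d$ and $e(F)\ll nd$. For every pair $xx'\notin E(F)$,
\[
\P(xx'\in E(\G)\mid F\subseteq\G)=p\Big(1-\frac{\deg_Fx}d\Big)\Big(1-\frac{\deg_Fx'}d\Big)\Big(1+O\Big(p+\frac{e(F)}{nd}\Big)\Big).
\]
\end{theorem}

We apply it by adding edges one at a time. In particular, each new edge contributes a factor of at most $2p$, as long as the total number of edges is $o(nd)$.

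\subsection{Frames}
Let $J$ have no isolated vertices. It has a maximum fractional matching, of value $\tau_J$, supported on a vertex-disjoint union of edges of weight $1$ and odd cycles of weight $\frac12$; see \cite{SU}. We fix one such union for each $J$ and call it the \emph{frame}. Its components that are edges are called \emph{single edges}. The set $Z$ of vertices outside the frame has size $v_J-2\tau_J$.

Every neighbor of a vertex of $Z$ lies on a single edge, and no vertex of $Z$ is adjacent to both ends of a single edge. Otherwise the fractional matching could be enlarged. The next bound is a variant of one due to Alon \cite{Alon}; see also \cite{Gunby}.

\begin{lemma}\label{lem:basic}
Let $W$ be a symmetric matrix with entries in $[0,1]$, row sums at most $d$ and total sum at most $2M$. Then $\hom(J,W)\le(2M)^{\tau_J}d^{|Z|}$.
\end{lemma}

\begin{proof}
Keep only the frame and one edge at each vertex of $Z$. A vertex of $Z$ contributes at most $d$, and a single edge at most $2M$. A cycle of length $\ell$ contributes $\operatorname{tr}W^\ell\le(\operatorname{tr}W^2)^{\ell/2}\le(2M)^{\ell/2}$.
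\end{proof}

\begin{lemma}\label{lem:balanced}
Let $J$ have minimum degree at least two, and let $E_0$ be a set of $k$ single edges of its frame. Let $F'\subseteq F$ be graphs of maximum degree at most $d$, with $e(F)\le M$ and $e(F')\le m'\le M$. Put
\begin{equation}\label{eq:nu}
\nu(x):=\frac{\deg_Fx}{4M}+\frac{\deg_{F'}x}{4m'},\qquad \mathcal N:=M^k(m')^{\tau_J-k}d^{|Z|}.
\end{equation}
There are $O(\mathcal N)$ labelled copies $\phi$ of $J$ in $F$ that map $E(J)\setminus E_0$ into $F'$. For every $\eta\in(0,1)$, all but $O(\eta\mathcal N)$ of them are \emph{$\eta$-balanced}, meaning that $\nu_u:=\nu(\phi u)$ satisfies
\begin{itemize}
\item[(a)] $m'\nu_u\nu_{u'}\le1/\eta$ for every single edge $uu'$;
\item[(b)] $\eta\le\sqrt{m'}\,\nu_u\le1/\eta$ for every $u$ on a cycle of the frame;
\item[(c)] $\eta\le d\,\nu_u\le1/\eta$ for every $u\in Z$;
\item[(d)] $m'\nu_u\nu_{u'}\ge\eta^2$ for every edge $uu'$ of $J$ that is not a single edge.
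\end{itemize}
The implied constants depend only on $J$.
\end{lemma}

\begin{proof}
Give each component $Q$ of the frame a budget $B_Q$. It is $M$ for an edge of $E_0$, $m'$ for any other single edge, and $(m')^{\ell/2}$ for a cycle of length $\ell$. Then $Q$ can be placed in $O(B_Q)$ ways. Once the frame is placed, each vertex of $Z$ has at most $d$ positions. As $\mathcal N=d^{|Z|}\prod_QB_Q$, the first claim follows. We show that the failure of any one condition saves a factor $O(\eta)$ in this count. Note that $\sum_x\nu(x)\le1$ and $\deg_{F'}x\le4m'\nu(x)$.

(a) At most $\eta m'$ ordered pairs satisfy $\nu(x)\nu(x')>1/(\eta m')$.

(b) Let the cycle have length $\ell$. At most $\eta\sqrt{m'}$ vertices have $\nu(x)>1/(\eta\sqrt{m'})$. The other $\ell-1$ vertices of the cycle can be matched, so they have at most $(2m')^{(\ell-1)/2}$ positions. For the other inequality, place $u$, then its two neighbors on the cycle, and then a matching of the remaining vertices. This gives at most
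\[
\sum_{x:\ \nu(x)<\eta/\sqrt{m'}}(\deg_{F'}x)^2\,(2m')^{(\ell-3)/2}=O\big(\eta(m')^{\ell/2}\big)
\]
placements.

(c) At most $\eta d$ vertices have $\nu(x)>1/(\eta d)$. Now suppose that $\nu_u<\eta/d$. The vertex $u$ has two neighbors $u_1,u_2$, and they lie on distinct single edges. There are at most $2m'$ choices for $(\phi u,\phi u_1)$, then at most $4\eta m'/d$ for $\phi u_2$, and then at most $d$ for the partner of each $u_i$. The product is $O(\eta(m')^2d)$, whereas these five vertices contribute at least $(m')^2d$ to $\mathcal N$.

(d) If $u$ and $u'$ lie on the same cycle, use (b). Suppose $u'\in Z$. If $\nu_u<\eta d/m'$, then $\phi u'$ has at most $4\eta d$ positions, which saves a factor $4\eta$. Otherwise (d) follows from (c).

Finally, let $u$ and $u'$ lie in different components $Q$ and $Q'$. The number of placements of $Q$ with $\phi u=x$ is $O(\nu(x)B_Q)$. This is clear for a single edge. For a cycle it follows from $(A^\ell)_{xx}\le\|A\|^{\ell-2}\deg_{F'}x$ and $\|A\|^2\le2m'$, where $A$ is the adjacency matrix of $F'$. Summing over the at most $2m'$ oriented edges $xx'$ of $F'$ with $\nu(x)\nu(x')<\eta/m'$ gives $O(\eta B_QB_{Q'})$ placements of $Q\cup Q'$.
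\end{proof}

\subsection{Patterns and rounding}
Let $\xi$ be uniform on $(0,\frac12)$. For real $t$ put $\widehat t:=\frac12(\mathbf 1_{t>\xi}+\mathbf 1_{t>1-\xi})$.

\begin{lemma}\label{lem:pattern}
Let $J$ have no isolated vertices, and let $c:V(J)\to[0,1]$. In {\rm(iii)} and {\rm(iv)} assume that $\gamma>0$.
\begin{itemize}
\item[(i)] We have $\sigma_J(c)\ge\tau_J$. If equality holds, then $c=0$ on $Z$, $c=\frac12$ on the cycles of the frame, $c_u+c_{u'}\le1$ on the single edges, and only single edges have positive deficit.
\item[(ii)] We have $\E\,\widehat c_u=c_u$, $\E\,\theta_{\widehat c}(e)=\theta_c(e)$, and $\P(\sigma_J(\widehat c)\ne\tau_J)\le2(\sigma_J(c)-\tau_J)$.
\item[(iii)] If $J$ is contributing, then $\gamma\theta_c(e)\le1+\gamma(\sigma_J(c)-\tau_J)$ for every edge $e$ of $J$.
\item[(iv)] Patterns exist, $\beta<1$, and $\varrho_H$ is positive, finite and continuous on $(0,\infty)$.
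\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(h_e)$ be the fractional matching of the frame. Then
\[
\sigma_J(c)\ge\sum_{uu'\in E(J)}h_{uu'}(c_u+c_{u'})+\sum_{uu'\in E(J)}h_{uu'}(1-c_u-c_{u'})=\tau_J.
\]
Equality forces $c=0$ on $Z$ and $\theta_c(uu')=h_{uu'}(1-c_u-c_{u'})$ for every edge. In particular $c_u+c_{u'}=1$ along each odd cycle of the frame. The assertions follow.

(ii) The first identity is immediate. Rounding is monotone, and almost surely the rounding of $1-t$ is $1-\widehat t$. Hence $1-\widehat c_u-\widehat c_{u'}$ is almost surely zero or of the same sign as its mean $1-c_u-c_{u'}$. This gives the second identity, and so $\E\,\sigma_J(\widehat c)=\sigma_J(c)$. Now apply Markov's inequality to $\sigma_J(\widehat c)-\tau_J\in\{0,\frac12,1,\dots\}$.

(iii) The graph $J-e$ has the same vertices as $J$. So $\gamma\tau_J-1=e_{J-e}-v_{J-e}\le\gamma\tau_{J-e}\le\gamma(\sigma_J(c)-\theta_c(e))$.

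(iv) Passing to the $2$-core does not decrease $e_J-v_J$ and does not increase $\tau_J$. So a contributing subgraph exists, and rounding one of its minimum fractional covers gives a pattern. In every pattern $\tau_J=a+b+k_{1/2}+k_1$, and $b\ge0$ by (i). An edge of positive deficit has an end of value $0$, and by (i) any other neighbor of that end has value $1$. Thus $k_*>0$ implies $a\ge1$, which gives $\beta<1$.

It follows that all $\omega_\theta$ are positive, so $0<\varrho_H<\infty$. The monomials of $P_H$ have degree $\tau_J\ge1$. Hence $\varrho_H(\delta)\le\varrho_H(t\delta)\le t\varrho_H(\delta)$ for $t\ge1$, which gives continuity.
\end{proof}

\section{The critical window}\label{sec:window}

In this section we prove Theorem \ref{thm:window}, and $\G$ denotes either $\Gd$ or $\G(n,p)$. Put $\lambda:=np^{\Delta/2}$ and $B:=2\Aut(H)/(\Delta\alpha)$. Then
\[
\bar\mu=\lambda^{v_H}/\Aut(H),\qquad L\sim(2/\Delta)\log n,\qquad\lambda^2L\sim B\bar\mu .
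\]
All graphs on which we condition have $(\log n)^{O(1)}$ edges, so the error terms of Theorem \ref{thm:gao} multiply to $1+o(1)$. Copies are unlabelled unless stated otherwise. By Stirling's formula, if $y,\eps\ge0$ are fixed, $t=(y+o(1))\bar\mu$ and $r=(1+y+\eps+o(1))\bar\mu$, then
\begin{equation}\label{eq:stirling}
r^{\underline t}/\bar\mu^t=\exp\big((I(y+\eps)-I(\eps)+o(1))\bar\mu\big).
\end{equation}

Call $F$ \emph{clustered} if it is the union of a family of distinct copies of $H$, each of which shares a vertex with another member. Its \emph{excess} is $\ex(F):=e(F)-\Delta v(F)/2$.

\begin{lemma}\label{lem:excess}
Let $F$ be clustered. In the case of $\Gd$, assume also that its maximum degree is at most $d$. Then $e(F)=O(\ex(F))$. Moreover, for fixed $x>0$ and uniformly in $F$, if $N(H,F)\ge x\lambda^{v_H}$ then $\ex(F)\ge(\Psi_H(x)-o(1))\lambda^2$.
\end{lemma}

We first deduce the theorem from this lemma.

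\begin{proof}[Proof of Theorem \ref{thm:window}]
\emph{Upper bound.} Let $X_{\rm is}$ be the number of copies that meet no other copy. We claim that, for fixed $x,y\ge0$,
\begin{equation}\label{eq:joint}
\P\big(X_{\rm cl}\ge x\bar\mu,\ X_{\rm is}\ge(1+y)\bar\mu\big)\le\exp\big(-(B\Psi_H(x)+I(y)-o(1))\bar\mu\big),
\end{equation}
and that for $y=0$ the condition on $X_{\rm is}$ may be omitted.

On this event, choose $\lceil x\bar\mu\rceil$ non-isolated copies, and for each of them one other copy that meets it. Their union $F$ is clustered, has $O(\bar\mu)$ edges, and satisfies $N(H,F)\ge x\lambda^{v_H}$. (For $x=0$ it is empty.) Put $t:=\lfloor y\bar\mu\rfloor$ and $r:=\lceil(1+y)\bar\mu\rceil$. Then $\G$ contains at least $r^{\underline t}$ sequences of $t$ copies that are vertex-disjoint from each other and from $F$. By Markov's inequality, the probability in \eqref{eq:joint} is at most
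\[
(1+o(1))\,\frac{\bar\mu^t}{r^{\underline t}}\sum_Fp^{e(F)},
\]
where the sum is over all possible $F$. The graphs with $v(F)=k$ and $e(F)=e$ contribute at most
\[
n^kk^{2e}p^e=\lambda^kk^{2e}p^{e-\Delta k/2}=\exp\big(-(e-\Delta k/2)L+O(e\log L)\big).
\]
By Lemma \ref{lem:excess} this is at most $\exp(-(\Psi_H(x)-o(1))\lambda^2L)$. There are $O(\bar\mu^2)$ pairs $(k,e)$, so \eqref{eq:stirling} gives \eqref{eq:joint}.

On $\UT$ we have $X_{\rm cl}+X_{\rm is}\ge(1+\delta)\bar\mu$. Split a large bounded range of values of $X_{\rm cl}/\bar\mu$ into short intervals and apply \eqref{eq:joint} to each. For the remaining values, apply it with $y=0$. Since $f$ is continuous and tends to infinity, every nonempty closed set $\mathcal K\subseteq[0,\infty)$ satisfies
\begin{equation}\label{eq:closed}
\P\big(\UT\cap\{X_{\rm cl}/\bar\mu\in\mathcal K\}\big)\le\exp\big(-(\min\nolimits_{\mathcal K}f-o(1))\bar\mu\big).
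\end{equation}
As $f$ is increasing on $[\delta,\infty)$, the choice $\mathcal K=[0,\infty)$ gives the upper bound.

\emph{Lower bound.} Fix $x\in[0,\delta]$ and $\eps>0$, and put $y:=\delta-x$. Let $F_0$ be a clique on $\lfloor x^{1/v_H}\lambda\rfloor$ vertices. If $\Delta=2$ and $\G=\Gd$, take instead the disjoint union of $\lfloor x\rfloor$ cliques on $d$ vertices and one clique on $\lfloor\{x\}^{1/v_H}d\rfloor$ vertices. In both cases $F_0$ has $(x-o(1))\bar\mu$ copies of $H$ and $(\Psi_H(x)+o(1))\lambda^2$ edges.

In Theorem \ref{thm:gao}, the degree factors for $F_0$ are $1-o(1)$ if $\Delta\ge3$. They are at least $1/d=p^{o(1)}$ if $\Delta=2$. Hence
\begin{equation}\label{eq:plant}
\P(F_0\subseteq\G)\ge\exp\big(-(B\Psi_H(x)+o(1))\bar\mu\big).
\end{equation}

Let $X'$ count the copies that are vertex-disjoint from $F_0$. Put $t:=\lceil(y+2\eps)\bar\mu\rceil$ and
\[
\mathcal A:=\{F_0\subseteq\G\}\cap\{|X'-t-\bar\mu|\le\eps\bar\mu\}\subseteq\UT .
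\]
Let $F$ be the vertex-disjoint union of $F_0$ and $t$ copies of $H$. We claim that $\P(\mathcal A\mid F\subseteq\G)=1-o(1)$.

A proper subgraph $J$ of $H$ with at least one vertex has $2e_J\le\Delta v_J-1$, and so
\[
n^{v_H-v_J}p^{e_H-e_J}\le(\log n)^{O(1)}p^{1/2}.
\]
Given $F\subseteq\G$, the expected number of copies counted by $X'$ that meet $F$, other than the $t$ planted ones, is therefore $o(1)$. For the same reason, the expected number of intersecting pairs of distinct copies outside $F$ is $o(1)$. By Theorem \ref{thm:gao}, the number of copies vertex-disjoint from $F$ thus has conditional mean $(1+o(1))\bar\mu$ and conditional variance $o(\bar\mu^2)$. Chebyshev's inequality proves the claim.

Now sum over all sequences of $t$ copies that form such an $F$. On $\mathcal A$, at most $r^{\underline t}$ of these sequences lie in $\G$, where $r:=\lfloor t+(1+\eps)\bar\mu\rfloor$. Hence
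\[
r^{\underline t}\,\P(\mathcal A)\ge\tfrac12\sum\P(F\subseteq\G)\ge\tfrac12\P(F_0\subseteq\G)\big((1-o(1))\bar\mu\big)^t.
\]
By \eqref{eq:stirling} and \eqref{eq:plant}, $-\log\P(\UT)\le(B\Psi_H(x)+I(y+3\eps)+o(1))\bar\mu$. Let $\eps\to0$ and optimize over $x$.

The conditional statement follows from this bound and \eqref{eq:closed}, applied to the set of points at distance at least $\chi$ from $\operatorname{argmin}f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
All degrees in $F$ are at least $\Delta$, and $2\ex(F)=\sum_{u\in V(F)}(\deg_Fu-\Delta)$. Each member of the family contains a vertex of degree above $\Delta$. Otherwise it would be a component of $F$, and no other copy could meet it. So every vertex is joined to a vertex of degree above $\Delta$ by a path of length less than $v_H$ whose other vertices have degree $\Delta$. It follows that
\[
v(F)\le\Delta^{v_H}\sum_{u:\ \deg_Fu>\Delta}\deg_Fu=O(\ex(F)),
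\]
which proves the first claim.

For the second claim we may assume that $\ex(F)\le\Psi_H(x)\lambda^2$. Since $\tau_H=v_H/2$, the first claim and Lemma \ref{lem:basic} give $M:=e(F)\asymp\lambda^2$. Fix a small $\eta>0$ and apply Lemma \ref{lem:balanced} with $F'=F$ and $m'=M$. Here $Z=\emptyset$, so the degree bound in that lemma plays no role. All but $O(\eta\lambda^{v_H})$ labelled copies $\phi$ are $\eta$-balanced.

For a balanced $\phi$ put $\ell_u:=\log(\deg_F(\phi u)/(2\sqrt M))$ and $h:=\log(1/\eta)$. Let $T_1$ be the sum of $\ell_u+\ell_{u'}$ over the single edges, and $T_2$ the sum over the other edges of $H$. By (b) and regularity,
\[
T_1=\sum_u\ell_u+O(h),\qquad T_2=\Delta\sum_u\ell_u-T_1=(\Delta-1)T_1+O(h).
\]
The terms of $T_1$ are at most $h$, and those of $T_2$ are at least $-2h$. Therefore $|\ell_u+\ell_{u'}|\le Ch$ on every edge, where $C\ge1$ depends only on $H$. With $R:=\eta^{-Cv_H}$ we get $|\ell_{u'}-(-1)^j\ell_u|\le\log R$ whenever $u$ and $u'$ are at distance $j$.

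The degrees of one copy meet at most $v_H$ of the intervals $(R^i,R^{i+1}]$, $1\le i\le\lceil1/\eta\rceil$. So one of these intervals, say $(D,DR]$, is met by only $O(\eta\lambda^{v_H})$ copies. We discard them. Note that $D\ge1/\eta$, and that $D$ is bounded in terms of $\eta$. Call a vertex \emph{small} if its degree is at most $D$, and \emph{large} otherwise. Let $F_2$ consist of the edges with two large ends.

Suppose that a remaining balanced copy has a small vertex $\phi u$. The vertices at even distance from $u$ have degree at most $DR$, so they are small. Those at odd distance have degree at least $M/(DR)$. Since $M\to\infty$, the bound $|\ell_u+\ell_{u'}|\le Ch$ excludes edges within either class. So $H$ is bipartite, with one class mapped to small vertices and the other to large vertices.

If $\Delta=2$ and $\G=\Gd$, this cannot happen, because $M/(DR)>\lambda=d$. In that case $N(H,F_2)\ge(x-O(\eta))d^{v_H}$. The squared eigenvalues of $F_2$, divided by $d^2$, lie in $[0,1]$ and sum to $s:=2e(F_2)/d^2$. By convexity, $N(H,F_2)\le(\lfloor s\rfloor+\{s\}^{v_H/2})d^{v_H}$. Thus $e(F_2)\ge\Psi_H(x-O(\eta))d^2$. As $\ex(F)\ge(1-\Delta\eta)e(F_2)$, the claim follows on letting $\eta\to0$.

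In the other cases, let $n_1$ be the number of small vertices with at least $\Delta$ large neighbors. Let $e_1$ be the number of edges from these vertices to large ones, and put $W:=2e_1-\Delta n_1\ge e_1$. To count the copies with a small vertex, choose which class of $H$ is small, and place the edges of a perfect matching of $H$ one after another. At the last edge, $\Delta-1$ large neighbors of the small end are already in use. So the number of these copies is at most
\[
2e_1^{v_H/2-1}\big(e_1-(\Delta-1)n_1\big)\le W^{v_H/2},
\]
where we used $2(\Delta-1)\ge\Delta$. Adding the copies in $F_2$ by Lemma \ref{lem:basic}, we obtain $(x-O(\eta))\lambda^{v_H}\le(W+2e(F_2))^{v_H/2}$. On the other hand,
\[
2\ex(F)\ge(e_1-\Delta n_1)+(1-\Delta\eta)\big(e_1+2e(F_2)\big)\ge(1-\Delta\eta)\big(W+2e(F_2)\big).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Localized regime: the lower bound}\label{sec:lower}

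From now on the hypotheses of Theorem \ref{thm:general} are in force. Put $X:=N(H,\G)$ and
\[
m:=d^2p^\gamma\Big(\frac{\log L}L\Big)^\beta,\qquad S:=mL,\qquad\Lambda:=\log\frac{d^2}m=\gamma L+\beta(\log L-\log\log L).
\]
Thus $S$ is the speed, and $S\ll nd$. The hypothesis on $p$ reads $m\gg d$. It implies $d\ge d^2/m\ge p^{-\gamma}$.

For real $\theta$ let $\kappa_\theta:=L+\log L-\theta\Lambda$. For $\theta\in\{0\}\cup\D$ let $m_\theta:=m$ if $\gamma\theta<1$, and $m_\theta:=mL/\log L$ if $\gamma\theta=1$. With $\omega_0:=1$, we have
\begin{equation}\label{eq:kappa}
\kappa_\theta m_\theta\sim\omega_\theta S\qquad\text{and}\qquad\kappa_\theta\gtrsim\log L\qquad(\theta\in\{0\}\cup\D).
\end{equation}
For contributing $J$ we have $n^{v_J}p^{e_J}=d^{v_J}p^{\gamma\tau_J}$, and hence
\begin{equation}\label{eq:unit}
\frac{m^{\tau_J}d^{|Z|}}{n^{v_J}p^{e_J}}=\Big(\frac{\log L}L\Big)^{\beta\tau_J}.
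\end{equation}
By Lemma \ref{lem:pattern}(i), the frame of a pattern $(J,c)$ has $a$ single edges with values $1$ and $0$, and $k_\theta$ single edges of deficit $\theta$ for each $\theta\in\D$. Its other $2b$ vertices have value $\frac12$, and $c=0$ on $Z$. From \eqref{eq:unit} we get
\begin{equation}\label{eq:monomial}
\frac{(zm)^a(2wm)^b\prod_\theta(2\theta y_\theta m_\theta)^{k_\theta}\,d^{|Z|}}{n^{v_J}p^{e_J}}
=z^a(2w)^b\prod_\theta(2\theta y_\theta)^{k_\theta}\cdot\Big(\frac L{\log L}\Big)^{k_*-\beta\tau_J}.
\end{equation}
The last factor is $1$ for a leading pattern and $o(1)$ for any other.

\begin{proposition}\label{prop:lower}
We have $\P(\UT)\ge\exp(-(\varrho_H(\delta)+o(1))S)$.
\end{proposition}

Fix $(z,w,y)$ with positive coordinates and $P_H(z,w,y)>\delta$, and fix a small $\eps>0$. Choose disjoint subsets of $[n]$ with
\[
|V_1|=\lceil zm/d\rceil,\qquad|V_{1/2}|=\lceil\sqrt{2wm}\,\rceil,\qquad|V_0|=\lceil(1-\eps)d\rceil .
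\]
The first two sizes tend to infinity and are $o(d)$. Let $F_0$ consist of all pairs inside $V_1\cup V_{1/2}$ and all pairs between $V_1$ and $V_0$. Then $e(F_0)\le(z+w+o(1))m$.

Let $\Pi_{1/2}$ be the set of pairs between $V_{1/2}$ and $V_0$, and $\Pi_1$ the set of pairs inside $V_0$. For $\theta\in\D$ put $q_\theta:=y_\theta m_\theta/|\Pi_\theta|$. Since $q_\theta\asymp(m_\theta/m)e^{-\theta\Lambda}$,
\begin{equation}\label{eq:q}
q_\theta\to0\qquad\text{and}\qquad\log(q_\theta/p)\sim\kappa_\theta .
\end{equation}
Add to $F_0$ each pair of $\Pi_\theta$, for $\theta\in\D$, independently with probability $q_\theta$. Let $\pi$ be the law of the resulting graph $F$.

Call $F$ \emph{admissible} if the vertices of $V_0\cup V_{1/2}$ have degree at most $\eps d$, and $F$ has at most $(1+\eps)y_\theta m_\theta$ edges in each $\Pi_\theta$, $\theta\in\D$. By the Chernoff bound, $F$ fails to be admissible with probability at most $e^{-c_\eps d}=o(p^{e_H})$, for some $c_\eps>0$.

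\begin{lemma}\label{lem:mean}
If $\eps$ is small enough, then $\sum_{F\text{ admissible}}\pi(F)\,\E[X\mid F\subseteq\G]\ge(1+\delta+\eps)\mu$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
All sums below are over admissible $F$. As in \cite{HMS}, the trivial bound $X\le n^{v_H}=\mu p^{-e_H}$ turns Lemma \ref{lem:mean} into
\[
\sum_F\pi(F)\,\P(\UT\mid F\subseteq\G)\ge\eps p^{e_H}.
\]
Let $\Pi:=\bigcup_{\theta\in\D}\Pi_\theta$ and $j:=\lceil S/\sqrt{\log L}\rceil$. Let $\mathcal E$ be the event that $\G$ has at most $2j$ edges in $\Pi$. An admissible $F$ has $o(j)$ edges in $\Pi$, and $p|\Pi|=o(j)$ by \eqref{eq:q}. Hence
\[
\P(\mathcal E^c\mid F\subseteq\G)\le\binom{|\Pi|}j(2p)^j\le e^{-j}=o(p^{e_H}).
\]
On $\mathcal E$, the graph $\G$ contains at most $2^{2j}=e^{o(S)}$ graphs $F$ from the support of $\pi$. It follows that
\[
\tfrac12\eps p^{e_H}\le\sum_F\frac{\pi(F)}{\P(F\subseteq\G)}\,\P\big(\UT\cap\mathcal E\cap\{F\subseteq\G\}\big)\le e^{o(S)}\,\P(\UT)\,\max_F\frac{\pi(F)}{\P(F\subseteq\G)} .
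\]
An admissible $F$ has maximum degree at most $(1-\eps/2)d$ and has $o(S)$ edges. So $\P(F\subseteq\G)\ge(\eps^2p/8)^{e(F)}$ by Theorem \ref{thm:gao}. Also $\pi(F)\le\prod_\theta q_\theta^{|E(F)\cap\Pi_\theta|}$. By \eqref{eq:kappa} and \eqref{eq:q},
\[
\log\frac{\pi(F)}{\P(F\subseteq\G)}\le e(F_0)L+(1+\eps)\sum_{\theta\in\D}y_\theta m_\theta\log\frac{q_\theta}p+o(S)\le(1+2\eps)\cost(z,w,y)\,S.
\]
Since $L=o(S)$, the proposition follows on letting $\eps\to0$ and letting $\cost(z,w,y)$ tend to $\varrho_H(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $(J,c)$ be a leading pattern. It has two maximality properties.
\begin{itemize}
\item Every edge $uu'$ of $H$ inside $V(J)$ with $c_u+c_{u'}\ge1$ belongs to $J$.
\item Every vertex of $H$ outside $V(J)$ has at most one neighbor in $c^{-1}(1)$.
\end{itemize}
Indeed, otherwise we could add that edge, or add that vertex with value $0$ and two edges. This would increase $e_J-v_J$ and leave $\sigma_J(c)$ unchanged, contradicting the definition of $\gamma$. Let $Y$ be the set of vertices outside $V(J)$ that have a neighbor in $c^{-1}(1)$. Let $J^+$ be $J$ together with these $|Y|$ pendant edges.

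Consider the injections $\phi:V(H)\to[n]$ that send each $u\in V(J)$ into $V_{c_u}$, send $Y$ into $V_0$, and send all other vertices outside $V_0\cup V_{1/2}\cup V_1$. Call $\phi$ \emph{good} if the edges of $H$ that it maps into $F$ are exactly those of $J^+$. By the two properties, the edges mapped into $F_0$ are exactly the edges of $J^+$ other than those of $J$ with positive deficit. So $\phi$ is good with $\pi$-probability $(1-o(1))\prod_\theta q_\theta^{k_\theta}$. Grouping the vertices of $J$ according to the frame, we find that the expected number of good maps is at least
\[
(1-O(\eps))\,(zm)^a(2wm)^b\prod_\theta(2\theta y_\theta m_\theta)^{k_\theta}\,d^{|Z|+|Y|}\,n^{v_H-v_J-|Y|}.
\]
No edge of $H$ outside $J^+$ has an end mapped into $V_1$. Hence, if $F$ is admissible and $\phi$ is good, Theorem \ref{thm:gao} gives
\[
\P(\phi(H)\subseteq\G\mid F\subseteq\G)\ge(1-O(\eps))\,p^{e_H-e_J-|Y|}.
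\]
By \eqref{eq:monomial}, the pattern contributes $(1-O(\eps))\mu$ times its monomial in $P_H$. Leaving out the inadmissible $F$ loses at most $n^{v_H}o(p^{e_H})=o(\mu)$.

For a given $F$, a good map determines its pattern, because $J$ is the $2$-core of $J^+$. So the contributions of different patterns add up. The maps that avoid $V_0\cup V_{1/2}\cup V_1$ contribute a further $(1-o(1))\mu$. The total is at least $(1-O(\eps))(1+P_H(z,w,y))\mu$.
\end{proof}

\begin{remark}[The hypothesis on $p$]\label{rem:sharp}
For $H=K_{2,3}$ we have $\gamma=\frac12$, $\beta=0$ and $\varrho_H(1)=1$. Suppose that $np^{3/2}\to1$, so that $\mu\sim d^3$ and $S\sim dL$. Let $k:=\lceil0.8d\rceil$, and let $F$ join the vertices $1$ and $2$ to $k$ other vertices. Then $N(H,F)\ge1.02\mu$, so $\P({\sf UT}_H(1)\mid F\subseteq\G)\gtrsim p^6$ as above. There are $\binom{n-2}k=p^{-k}e^{O(d)}$ such graphs $F$. Each appears with probability $p^{2k}e^{O(d)}$, and $\G$ contains at most $2^d$ of them. Thus $-\log\P({\sf UT}_H(1))\le(0.8+o(1))S$, and the conclusion of Theorem \ref{thm:general} fails.
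\end{remark}

\section{Localized regime: the upper bound}\label{sec:upper}

Together with Proposition \ref{prop:lower}, the next result proves Theorem \ref{thm:general}.

\begin{proposition}\label{prop:upper}
We have $\P(\UT)\le\exp(-(\varrho_H(\delta)-o(1))S)$.
\end{proposition}

In this section a \emph{copy} is a labelled copy of some contributing subgraph $J$, and its \emph{mass} is $n^{-v_J}p^{-e_J}$. We write $\mass(F)$ for the total mass of the copies in $F$. The proof of the proposition rests on three lemmas.

\begin{lemma}\label{lem:seed}
Fix $s>0$ and $\eps\in(0,\delta)$. There is a constant $K\ge1$ such that, with probability at least $1-e^{-sS}$, either $\UT$ fails or $\G$ has a subgraph $F$ with $e(F)\le KS$ and $\mass(F)\ge\delta-2\eps$.
\end{lemma}

A \emph{weight} is a function $\nu:[n]\to[0,d/m]$ with $\sum_x\nu(x)\le1$. It gives each vertex with $\nu(x)>0$ the \emph{level} $c(x):=\log(d\nu(x))/\Lambda\le1$. It gives each pair of such vertices the \emph{price}
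\begin{equation}\label{eq:price}
\kappa(xx'):=\log\frac{S\,\nu(x)\nu(x')}{p\log L}=\kappa_{1-c(x)-c(x')}-\log\log L .
\end{equation}
Given $s$ and $K$, call a graph $G$ of maximum degree at most $d$ \emph{affordable} if the following holds. For every weight $\nu$ and every $F\subseteq G$ with $e(F)\le KS$ and $\nu\ge L^{-3v_H}/d$ on $V(F)$,
\begin{equation}\label{eq:afford}
\sum_{e\in E(F)}\kappa(e)\le sS+(L+2\log L)\,v(F).
\end{equation}

\begin{lemma}\label{lem:afford}
For fixed $s,K>0$, the graph $\G$ is affordable with probability at least $1-e^{-(s-o(1))S}$.
\end{lemma}

\begin{lemma}\label{lem:det}
Fix $s,\eps>0$ and $K\ge1$. For large $n$, if $G$ is affordable and $F\subseteq G$ has at most $KS$ edges, then there is $(z,w,y)$ with $\cost(z,w,y)\le s+2\eps$ and $\mass(F)\le P_H(z,w,y)+\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $0<s<\varrho_H(\delta)$. By continuity we can choose $\eps\in(0,\delta/3)$ with $s+2\eps<\varrho_H(\delta-3\eps)$. Take $K$ from Lemma \ref{lem:seed}. By Lemma \ref{lem:det}, an affordable graph has no subgraph with at most $KS$ edges and mass at least $\delta-2\eps$. So Lemmas \ref{lem:seed} and \ref{lem:afford} give $\P(\UT)\le e^{-(s-o(1))S}$.
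\end{proof}

\subsection{Proofs of Lemmas \ref{lem:seed} and \ref{lem:afford}}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
We begin with the moment argument of \cite{JOR,HMS}. Call $F$ a \emph{seed} if $e(F)\le KS$ and $\E[X\mid F\subseteq\G]\ge(1+\delta-\eps)\mu$. Let $\mathcal A$ be the event that $\G$ contains no seed, and let $r:=\lfloor KS/e_H\rfloor$.

Expand $\E[X^r\mathbf 1_{\mathcal A}]$ as a sum over sequences of $r$ labelled copies of $H$. Only sequences in which no initial segment has a seed as its union can contribute. Summing over the last copy repeatedly gives $\E[X^r\mathbf 1_{\mathcal A}]\le((1+\delta-\eps)\mu)^r$. By Markov's inequality, $\P(\UT\cap\mathcal A)\le e^{-sS}$ if $K$ is large.

It remains to show that, when $e(F)\le M:=KS$ and $F$ has maximum degree at most $d$,
\begin{equation}\label{eq:cond}
\E[X\mid F\subseteq\G]\le(1+o(1))(1+\mass(F))\,\mu .
\end{equation}
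Let $A$ be the adjacency matrix of $F$. Put
\[
g(x):=1-\frac{\deg_Fx}d,\qquad R(x,x'):=p\big(1-g(x)g(x')\big),\qquad U:=A-R .
\]
Let $t(J)$ be $n^{-v_J}p^{-e_J}$ times the sum of $\prod_{uu'\in E(J)}U(\phi u,\phi u')$ over injective $\phi$. By Theorem \ref{thm:gao}, $\P(\phi(H)\subseteq\G\mid F\subseteq\G)$ is at most $1+o(1)$ times the product of $p+U$ over the edges of $\phi(H)$. Expanding this product bounds the left side of \eqref{eq:cond} by
\[
(1+o(1))\,\mu\Big(1+\sum_{\emptyset\ne J\subseteq H}a_J\,t(J)\Big),\qquad\text{with coefficients }a_J\in[0,1].
\]

We have $0\le R\le p$ and
\begin{equation}\label{eq:R}
R(x,x')\le(\deg_Fx+\deg_Fx')/n .
\end{equation}
So Lemma \ref{lem:basic} applies to $(A+R)/3$. As $M/d^2\le KLp^\gamma$, every fixed graph $J$ without isolated vertices satisfies
\begin{equation}\label{eq:tbar}
\bar t(J):=\frac{\hom(J,A+R)}{n^{v_J}p^{e_J}}\le L^{O(1)}p^{\gamma\tau_J-e_J+v_J}.
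\end{equation}
Isolated vertices do not affect $\bar t$. Hence $\bar t(J)\le L^{O(1)}$ for every $J\subseteq H$.

Suppose that $J$ has a leaf $u$. Row $x$ of $U$ sums to $-2g(x)e(F)/n$, and $|U|\le1$. Summing first over $\phi u$ gives
\[
|t(J)|\le\frac{2M/n+v_H}d\,\bar t(J-u)=o(1),
\]
because $M/(nd)\le p$ and $d\ge p^{-\gamma}$.

Suppose that $J$ has minimum degree at least two, and expand $U=A-R$ on each edge. Consider a term with $R$ on some edge $uu'$. By \eqref{eq:R}, its absolute value is at most $\bar t(J')+\bar t(J'')$. Here $J'$ and $J''$ arise from $J-uu'$ by attaching a new leaf to $u$ and to $u'$, respectively. Each has $e_J$ edges and $v_J+1$ vertices. Each has fractional cover number at least $\tau_J$, since a fractional matching of $J$ transfers to it. By \eqref{eq:tbar}, such a term is at most $pL^{O(1)}=o(1)$.

The only other term is $N(J,F)n^{-v_J}p^{-e_J}$. By \eqref{eq:tbar} it is $o(1)$ unless $J$ is contributing. This proves \eqref{eq:cond}.
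\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:afford}]
Suppose that \eqref{eq:afford} fails for $\nu$ and $F$. On $V:=V(F)$, round $\nu$ down to a function $\nu'$ with values of the form $2^j/d$, $j\in\mathbb Z$. Only $O(L)$ values are possible. Let $\kappa'$ be $\log4$ plus the price with respect to $\nu'$, so that $\kappa'\ge\kappa$.

Fix $V$ and $\nu'$, and let $k:=|V|$. Every graph $F$ with at most $KS$ edges has $\P(F\subseteq\G)\le(2p)^{e(F)}$. So the probability that some such $F\subseteq\G$ on $V$ has $\sum_{e\in E(F)}\kappa'(e)>sS+(L+2\log L)k$ is at most
\[
e^{-sS-(L+2\log L)k}\prod_{e\in\binom V2}\big(1+2pe^{\kappa'(e)}\big)\le\exp\Big(-sS-(L+2\log L)k+\frac{4S}{\log L}\Big).
\]
Since $n=de^L$, the number of pairs $(V,\nu')$ with $|V|=k$ is at most $e^{(L+2\log L)k}d^k/k!$. Summing over $k$ produces a factor $e^d=e^{o(S)}$.
\end{proof}

\subsection{Balanced copies in an affordable graph}\label{sec:levels}
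For the rest of the paper $G$ and $F$ are as in Lemma \ref{lem:det}, and all estimates are uniform in them. We will apply Lemma \ref{lem:balanced} three times, always with
\begin{equation}\label{eq:params}
L^{-v_H}\le\eta\ll1,\qquad m\le m'\le m/\eta .
\end{equation}
We record the consequences once. The function $\nu$ of \eqref{eq:nu} is a weight. Put $\zeta:=\log(1/\eta)/\Lambda$, so that $\zeta=O(\log L/L)$. For an $\eta$-balanced copy $\phi$ of $J$ write $c_u:=c(\phi u)$. Conditions (a)--(d) give
\begin{equation}\label{eq:levels}
\begin{aligned}
&c_u+c_{u'}\le1+\zeta\ \text{ on single edges},&\qquad&|c_u-\tfrac12|\le2\zeta\ \text{ on cycles of the frame},\\
&c_u+c_{u'}\ge1-3\zeta\ \text{ on all other edges},&&|c_u|\le\zeta\ \text{ on }Z.
\end{aligned}
\end{equation}
Every vertex of $J$ lies on an edge that is not single, and levels are at most $1$. Hence $c_u\ge-3\zeta$, that is,
\begin{equation}\label{eq:floor}
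\nu(\phi u)\ge\eta^3/d .
\end{equation}
So the $\eta$-balanced copies together span at most $d/\eta^3$ vertices, and \eqref{eq:afford} applies to every subgraph of their union. Summing \eqref{eq:levels} over the frame shows that $c^+:=\max\{c,0\}$ satisfies
\begin{equation}\label{eq:near}
\sigma_J(c^+)\le\tau_J+O(\zeta).
\end{equation}
By Lemma \ref{lem:pattern}(ii), the rounded pair $(J,\widehat c\,)$ is therefore a pattern with probability $1-O(\zeta)$.

Call a vertex \emph{low} if its level is below $\frac14$. At most $d$ vertices are not low. By \eqref{eq:levels} and \eqref{eq:price}, each low vertex of a balanced copy lies on an edge of that copy which is not single, has price at least $L-O(\log L)$, and leads to a vertex of level at least $\frac34-o(1)$. We call such an edge an \emph{anchor} of the low vertex. Distinct low vertices have distinct anchors.

Let $F^\circ$ be a subgraph of the union of the balanced copies. Suppose that it has $v_0$ low vertices, that it contains an anchor of each of them, and that all its edges have price at least $\underline\kappa>0$. In \eqref{eq:afford}, the anchors pay for the low vertices up to $O(\log L)$ each. The other vertices contribute $O(dL)=O(S)$. Hence
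\begin{equation}\label{eq:anchor}
\underline\kappa\,\big(e(F^\circ)-v_0\big)=O(S+v_0\log L).
\end{equation}

The graph $F$ may have $KS$ edges, which is too many for a sharp count. The next lemma reduces it to the correct order of magnitude.

\begin{lemma}\label{lem:reduce}
There are graphs $F'\subseteq F''\subseteq F$, with $e(F')=O(m)$ and $e(F'')=O(mL/\log L)$, such that the following holds for all copies in $F$ outside a family of mass $o(1)$. The copy lies in $F''$, and all its edges lie in $F'$ except for at most $\beta\tau_J$ single edges.
\end{lemma}

\begin{proof}
\emph{Step 1: cheap edges.} Apply Lemma \ref{lem:balanced} with both graphs equal to $F$, and with $m'=M=KS$, $E_0=\emptyset$ and $\eta=L^{-v_H}$. By \eqref{eq:unit}, the unbalanced copies have mass $O(\eta L^{v_H/2})=o(1)$. Let $\mathcal T$ be the family of balanced copies. Until Step 4, levels refer to the weight of this application.

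Let $t_0$ be the smallest positive number among $1$, $1-\gamma/2$ and $1-\gamma$, and put $\eps_0:=t_0/(3e_H)$. Call an edge $xx'$ \emph{cheap} if $\gamma(1-c(x)-c(x'))>1-\eps_0$. By \eqref{eq:price}, any other edge has price at least $\eps_0L/2$. By \eqref{eq:levels}, the cheap edges of a copy in $\mathcal T$ are single edges. We claim that it has at most $\beta\tau_J$ of them.

For a cheap edge $e$ of the copy, let $T_e:=1-\gamma\theta_{\widehat c}(e)$. This variable is bounded, and $\E T_e\le\eps_0+o(1)$ by Lemma \ref{lem:pattern}(ii). With probability $1-o(1)$ the pair $(J,\widehat c\,)$ is a pattern, and then $T_e\ge0$ by Lemma \ref{lem:pattern}(iii). The positive values of $T_e$ are at least $t_0$. Hence $\P(T_e\ne0)\le1/(3e_H)+o(1)$. So for some $\xi$ the pair $(J,\widehat c\,)$ is a pattern in which every cheap edge has deficit $1/\gamma$. The claim follows from the definition of $\beta$.

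\emph{Step 2: the graph $F'$.} Let $F_1$ be the union of the non-cheap edges of the copies in $\mathcal T$. It contains all anchors. Call a low vertex \emph{pendant} if it has degree one in $F_1$, so that its only edge in $F_1$ is its anchor. Let $F'$ be obtained from $F_1$ by deleting the pendant vertices.

Each of the $v_0$ low vertices of $F'$ keeps all its edges. Fix one anchor for each of them, and one further edge at each of them. None of the further edges is among the fixed anchors, because an anchor has only one low end. Each further edge serves at most two vertices. Hence $e(F')\ge\frac32v_0$. Now \eqref{eq:anchor}, with $\underline\kappa=\eps_0L/2$, gives $e(F')=O(m)$.

A vertex of a copy in $\mathcal T$ can be pendant only if it lies on a cheap edge of that copy, since $J$ has minimum degree at least two. If $\beta=0$ there are no such edges, and the lemma holds with $F''=F'$. From now on assume $\beta>0$, so that $\gamma\in\{1,2\}$.

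\emph{Step 3: copies with a pendant vertex.} Let $F^\circ\subseteq F$ have at most $\Gamma mL/\log L$ edges, where $\Gamma\ge1$, and let $D>0$. Consider the copies in $\mathcal T$ that lie in $F^\circ$ and have a pendant vertex whose $F_1$-neighbor has degree at most $D$ in $F'$. We claim that their mass is
\begin{equation}\label{eq:pendant}
O\big(\Gamma^{v_H/2}D/m\big).
\end{equation}

Fix $J$, the set of $k\le\beta\tau_J$ edges mapped to cheap edges, and a vertex $u$ mapped to such a pendant vertex. The non-cheap components of the frame have no pendant vertices, so they are mapped into $F'$. Let $uu'$ be an edge of $J$ that is not single. Then $\phi u'$ is the unique $F_1$-neighbor of $\phi u$, and its level is at least $\frac34-o(1)$. By \eqref{eq:levels}, $u'$ lies on a single edge $u'u''$. This edge is not cheap, because $\gamma(1-c_{u'}-c_{u''})\le\frac12+o(1)$.

Place all the other components of the frame first. This determines $\phi u'$ and leaves at most $D$ choices for $\phi u''$. Then place $Z$. The number of copies is $O((\Gamma mL/\log L)^km^{\tau_J-k-1}Dd^{|Z|})$, and \eqref{eq:unit} gives \eqref{eq:pendant}.

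\emph{Step 4: the graph $F''$.} Put $\eta_0:=(\log L)^{-v_H}$. Apply \eqref{eq:pendant} with $F^\circ=F$, $\Gamma=K\log L$ and $D=\eta_0d$. The copies it counts have mass $o(1)$, and we discard them. Let $F^+$ consist of $F'$ and all edges of $F$ at vertices whose degree in $F'$ exceeds $\eta_0d$. Then $e(F^+)=O(m/\eta_0)$, and every non-cheap edge of a remaining copy lies in $F^+$.

Apply Lemma \ref{lem:balanced} to $F^+\subseteq F$, with $M=KS$, $m'=m/\eta_0^2$ and $\eta=\eta_0^{v_H+1}$, for each set $E_0$ of at most $\beta\tau_J$ single edges. By \eqref{eq:unit}, the unbalanced copies have mass $O(\eta\,\eta_0^{-v_H}(\log L)^{v_H/2})=o(1)$. Discard them as well, and let $F_2$ be the union of the copies that are left.

With respect to the new weight, $\zeta\Lambda=O(\log\log L)$. By \eqref{eq:near}, Lemma \ref{lem:pattern}(iii) and \eqref{eq:price}, every edge of $F_2$ has price at least
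\[
\kappa_{1/\gamma}-O(\log\log L)=(1-\beta/\gamma-o(1))\log L ,
\]
and $\beta<1\le\gamma$. Also $v(F_2)\le d/\eta^3=o(S/\log L)$. So \eqref{eq:anchor} gives $e(F_2)=O(S/\log L)$. Put $F'':=F_2\cup F'$.

Finally, apply \eqref{eq:pendant} with $F^\circ=F''$, $\Gamma=O(1)$ and $D=d$. It shows that the remaining copies with a pendant vertex have mass $O(d/m)=o(1)$. In every other remaining copy, all non-cheap edges lie in $F'$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:det}}
Take $F'\subseteq F''$ from Lemma \ref{lem:reduce}. Apply Lemma \ref{lem:balanced} to this pair, for each set $E_0$ of at most $\beta\tau_J$ single edges, with
\[
M=CmL/\log L,\qquad m'=Cm,\qquad\eta=\max\{(d/m)^{1/4},\,1/\log L\},
\]
where $C$ is a large constant. These parameters satisfy \eqref{eq:params}. By \eqref{eq:unit}, the copies considered have mass $O(1)$, and the unbalanced ones have mass $O(\eta)=o(1)$. Let $\mathcal T$ be the family of balanced ones. Then $\mass(F)$ exceeds the mass of $\mathcal T$ by $o(1)$. Note that now $\zeta=O(\log\log L/L)$.

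Let $F_*$ be the union of the images of the frames of the copies in $\mathcal T$. By \eqref{eq:floor}, $v(F_*)\le d/\eta^3=o(m)$. So \eqref{eq:afford} gives
\begin{equation}\label{eq:total}
\sum_{e\in E(F_*)}\kappa(e)\le(s+o(1))S .
\end{equation}

Round the levels of all vertices with the same random threshold $\xi$. Say that a copy in $\mathcal T$ \emph{survives} if $(J,\widehat c\circ\phi)$ is a pattern. Each copy survives with probability $1-O(\zeta)$. Hence, with probability $1-o(1)$, the copies that do not survive have mass at most $\sqrt\zeta$. Let $F_\xi\subseteq F_*$ be the union of the images of the frames of the survivors.

For $e=xx'\in E(F_*)$ put $\widehat\theta(e):=1-\widehat c(x)-\widehat c(x')$. If $e\in E(F_\xi)$, then $\widehat\theta(e)\in\{0\}\cup\D$ by Lemma \ref{lem:pattern}(i). The function $\theta\mapsto\kappa_\theta$ is affine, and $\E\,\widehat c(x)=c^+(x)=c(x)+O(\zeta)$. Moreover $\P(e\notin E(F_\xi))=O(\zeta)$ and $|\kappa_{\widehat\theta(e)}|=O(L)$. So \eqref{eq:price} yields
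\[
\E\big[\kappa_{\widehat\theta(e)}\mathbf 1_{e\in E(F_\xi)}\big]=\kappa(e)+O(\log\log L).
\]
By \eqref{eq:kappa}, the left side is at least a constant multiple of $\log L$. It therefore equals $(1+o(1))\kappa(e)$. Now sum over $e$, and use \eqref{eq:total} and Markov's inequality. With probability bounded away from zero,
\begin{equation}\label{eq:rounded}
\sum_{e\in E(F_\xi)}\kappa_{\widehat\theta(e)}\le(s+\eps)S .
\end{equation}
Fix $\xi$ for which \eqref{eq:rounded} holds and the non-survivors have mass at most $\sqrt\zeta$.

Define $(z,w,y)$ by counting the edges of $F_\xi$ as follows.
\begin{itemize}
\item There are $zm$ edges whose ends have rounded levels $1$ and $0$.
\item There are $wm$ edges whose ends both have rounded level $\frac12$.
\item For $\theta\in\D$, there are $y_\theta m_\theta$ edges with $\widehat\theta(e)=\theta$.
\end{itemize}
By \eqref{eq:kappa} and \eqref{eq:rounded}, $\cost(z,w,y)\le s+2\eps$. In particular, all these variables are bounded.

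It remains to count the survivors with a given pattern $(J,c)$. We place the frame in $F_\xi$. A single edge with values $1$ and $0$ has at most $zm$ positions. A single edge of deficit $\theta\in\D$ has at most $2\theta y_\theta m_\theta$ positions, since its orientation is forced for $\theta=\frac12$ and free for $\theta=1$. The other components have at most $(2wm)^b$ placements in total, by Lemma \ref{lem:basic}. Each vertex of $Z$ then has at most $d$ positions.

So the mass of these survivors is at most the quantity in \eqref{eq:monomial}. Summing over all patterns gives $\mass(F)\le P_H(z,w,y)+o(1)$. This proves Lemma \ref{lem:det}, and with it Theorem \ref{thm:general}. \qed

\end{document}
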